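\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\s}{\mathsf s}
\newcommand{\T}{\mathsf T}
\newcommand{\tn}{\mathsf t}
\newcommand{\mult}{\mathsf v}
\newcommand{\wt}{\mathsf w}
\newcommand{\B}{\mathrm B}
\newcommand{\zz}{\mathbf o}
\numberwithin{equation}{section}

\title{Zero-sum subsequences of cross number $1$\\ over groups of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite abelian group $G$, let $\T(G)$ be the least length which forces a zero-sum subsequence of cross number $1$. We find $\T(G)$ for all but finitely many groups of rank two. If $m\mid n$ and $n$ is large, then $\T(C_m\oplus C_n)$ equals $2m+3n/2-3$ when $n/m$ is even, $3m/2+2n-3$ when $m$ is even and $n/m\in\{1,3\}$, and $2m+2n-3$ otherwise. We also prove Girard's conjecture on tiny zero-sum subsequences for all but finitely many groups of rank two.
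\end{abstract}

\section{Introduction and main results}

How many lattice points $(a_i,b_i)$ are needed to guarantee a set $I$ of indices for which $n$ divides both $\sum_{i\in I}a_i$ and $\sum_{i\in I}b_i$, while $\sum_{i\in I}\gcd(a_i,b_i,n)=n$? For odd $n$ the answer is $4n-3$ \cite{Qi}. For large even $n$ it turns out to be $7n/2-3$. This is one case of a formula for arbitrary groups of rank two.

Let $G$ be an additive finite abelian group, and write $C_n$ for a cyclic group of order $n$. The \emph{cross number} of a sequence $g_1\cdots g_\ell$ over $G$ is $\sum_i1/\ord(g_i)$. A nonempty zero-sum sequence is \emph{tiny} if its cross number is at most $1$. Let $\T(G)$ and $\tn(G)$ be the least lengths which force, respectively, a zero-sum subsequence of cross number $1$ and a tiny zero-sum subsequence. They are the analogues of the classical constants $\s(G)$ and $\eta(G)$, which ask for length equal to $\exp(G)$ and at most $\exp(G)$. For $G=C_m\oplus C_n$ with $m\mid n$, one has $\s(G)=2m+2n-3$ and $\eta(G)=2m+n-2$ (see \cite{GH,Re}).

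The invariant $\T(G)$ is due to Gao, Hui, Jiang, Li and Wang \cite{GHJLW}. Gao and Mu \cite{GM} proved that
\begin{equation}\label{eq:cyclic}
\T(C_n)=2n-1\quad(n\text{ odd}),\qquad \T(C_n)=3n/2-1\quad(n\text{ even}).
\end{equation}
Qi \cite{Qi} then obtained $\T(C_n^2)=4n-3$ for odd $n$, and $\T(C_n^3)=9n-8$ for large odd $n$. These results leave open the groups $C_n^2$ with $n$ even and the groups $C_m\oplus C_n$ with $1<m<n$. We extend \eqref{eq:cyclic} as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $m\mid n$,
\[
\T(C_m\oplus C_n)=
\begin{cases}
2m+\frac{3n}2-3,& n/m\text{ even},\\[2pt]
\frac{3m}2+2n-3,& m\text{ even and }n/m\in\{1,3\},\\[2pt]
2m+2n-3,&\text{otherwise}.
\end{cases}
\]
\end{theorem}

Lemke and Kleitman \cite{KL} showed that $\tn(C_n)=n$, and Girard \cite{Gi} conjectured that $\tn(G)=\eta(G)$ in rank two. Mu, Qi and Yang \cite{MQY} proved this for $n/m=1$ and $n/m\ge7$. For $2\le n/m\le6$ they obtained special cases and an asymptotic estimate. We need the exact value for these ratios too.

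\begin{theorem}\label{thm:tiny}
For all sufficiently large $n$ and all $m\mid n$, we have $\tn(C_m\oplus C_n)=2m+n-2$.
\end{theorem}

Our proofs use compactness and give no value for $n_0$. We do not know whether the restriction on $n$ can be dropped.

The lower bounds in Theorem~\ref{thm:main} hold for every $n$. Put $k=n/m$, and let $(f,e)$ be a basis with $\ord(f)=m$ and $\ord(e)=n$. Take a longest sequence $S_0$ over $\langle e\rangle$ without a zero-sum subsequence of cross number $1$. Such a subsequence of $S_0f^{m-1}(f+ke)^{m-1}$ would consist of exactly $m$ of the new terms, but their sum is $jke\ne0$ with $0<j<m$. By \eqref{eq:cyclic}, this covers odd $n$ and even $k$.

Now let $m$ be even and $k$ odd. All terms of
\[
e^{n-1}(e+f)^{m-1}(2e+f)^{n-1}(2e-f)^{m/2-1}
\]
have order $n$. A zero-sum subsequence of length $n$ would use only the first two or only the last two elements. Its sum would be $jf$ with $0<j<m$, or $-2jf$ with $0<j<m/2$, which is impossible. This covers $k\in\{1,3\}$. For $k\ge5$, choose an odd integer $\zeta$ congruent to $-2$ modulo the odd part of $n$. The elements
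\[
x=f+\zeta e,\qquad y=x+e,\qquad a=kx+f,\qquad b=x-f+4e
\]
have orders $n,n,m,n$. A subsequence $x^sy^la^ib^j$ of $x^{n-1}y^{n-1}a^{m-1}b^{m-1}$ has cross number $1$ when $s+l+ki+j=n$, and its sum is then $(i-j)f+(l+4j)e$. If $i=j$, then $0<l+4j<n$. Hence this sum is never zero.

Section~2 contains the preliminaries and reduces the upper bounds to Proposition~\ref{prop:main}. Section~3 treats sequences with a term of large multiplicity and sequences with at most four distinct terms. Section~4 describes a general sequence by four linear inequalities. In Section~5 we pass to a vertex of the resulting linear program. It gives a sequence with four distinct terms, whose frequent terms are shown to be frequent in the original sequence as well.

\section{Notation and preliminaries}

Sequences are unordered and written multiplicatively. We write $T\mid S$ for a subsequence, and $|S|$, $\sigma(S)$, $\supp(S)$ and $\mult_a(S)$ for the length, the sum, the support and the multiplicity of $a$. The set of all subsequence sums, including $0$, is $\Sigma(S)$. A sequence is \emph{tiny-free} if it has no tiny zero-sum subsequence. Throughout,
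\[
G=C_m\oplus C_n,\qquad n=km,\qquad G[d]=\{g\in G:dg=0\}.
\]

\begin{lemma}\label{lem:known}
Let $d$ be a positive integer.
\begin{enumerate}
\item[(i)] \textup{(\cite{Re})} $\s(C_d^2)=4d-3$.
\item[(ii)] \textup{(\cite[Theorem 1.2]{Qi})} If $H$ has rank at most two and exponent $d$, then $\T(H)\le6d$.
\item[(iii)] \textup{(\cite[Theorem 1.1]{MQY})} $\tn(C_d^2)=3d-2$, and every tiny-free sequence of length $3d-3$ over $C_d^2$ has the form $g_1^{d-1}g_2^{d-1}g_3^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cyc}
A tiny-free sequence $R$ over $C_d$ has length at most $d-1$. If equality holds, then $R=g^{d-1}$ for a generator $g$.
\end{lemma}
\begin{proof}
Let $(f,e)$ be a basis of $C_d^2$ and regard $R$ as a sequence over $\langle e\rangle$. Then $Rf^{d-1}(f+e)^{d-1}$ is tiny-free, and Lemma~\ref{lem:known}(iii) applies.
\end{proof}

The next lemma is a standard consequence of the Kemperman--Scherk theorem (see \cite{GH}).

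\begin{lemma}\label{lem:short}
A sequence of length $|K|$ over a finite abelian group $K$ has a nonempty zero-sum subsequence whose length is at most the largest multiplicity in the sequence.
\end{lemma}

\begin{lemma}\label{lem:helly}
Let $P\subseteq\R^2$ be convex, and let $X\subseteq P\cap\Z^2$ contain every lattice point interior to $P$. If finitely many convex sets have no common point in $X$, then some at most four of them have none.
\end{lemma}
\begin{proof}
By Hoffman's theorem \cite{Ho}, the number of sets needed is at most the largest number of vertices of a polytope which meets $X$ exactly in its vertices. So it suffices to recall that a convex lattice pentagon has an interior lattice point. Take a convex lattice pentagon of least area inside it. Two of its vertices are congruent modulo $2$. By minimality they are not adjacent, so their midpoint is interior.
\end{proof}

As in \cite{GM,Qi}, we replace cross numbers by weights. A \emph{term} is a pair $a=(g,w)\in G\oplus\Z$, where $w=\wt(a)$ is a positive divisor of $n$ and $(n/w)g=0$. It is \emph{proper} if $w=n/\ord(g)$, and a \emph{unit} if $w=1$. Put $\zz=(0,1)$. The weight $\wt(T)$ of a sequence of terms is the sum of their weights. A \emph{solution} is a sequence of terms with sum $(0,n)$, and a sequence is \emph{free} if it contains no solution.

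\begin{proposition}\label{prop:main}
Let $n$ be sufficiently large and let $S$ be free. Then $|S|\le N$ in each of the following cases:
\begin{enumerate}
\item[(i)] $S=\zz^{n-1}S'$, all terms of $S'$ are proper, and $N=2m+2n-4$;
\item[(ii)] all terms are proper, and $N=2m+2n-4$;
\item[(iii)] all terms are proper, $k$ is even, and $N=2m+3n/2-4$;
\item[(iv)] all terms are proper, $m$ is even, $k\in\{1,3\}$, and $N=3m/2+2n-4$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:tiny}.}
Regard a sequence $S'$ over $G$ as a sequence of proper terms, so that weight is $n$ times cross number. Then $S'$ is free exactly when it has no zero-sum subsequence of cross number $1$, and $\zz^{n-1}S'$ is free exactly when $S'$ is tiny-free. Proposition~\ref{prop:main} gives the upper bounds. The lower bounds come from Section~1 and from $\tn(G)\ge\eta(G)$.\hfill$\Box$

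\section{Terms of large multiplicity}

A unit is \emph{full} in $S$ if it occurs $n-1$ times. For a unit $x=(\xi,1)$ and a term $a=(g,w)$, put $a_x=g-w\xi\in G[n/w]$, and define $R_x$ termwise. If $x^{n-1}R$ is free, then $R_x$ is tiny-free: a tiny zero sum comes from terms of total weight at most $n$, and copies of $x$ complete these to a solution. In particular, $\ord(y_x)=n$ for distinct full terms $x,y$ of a free sequence.

For a given group and a given case of Proposition~\ref{prop:main}, let $\B_j$ be the assertion that $|S|\le N$ for all free $S$ with at least $j$ distinct full terms. We argue by descending induction on $j$. The next lemma starts the induction; its first part is the argument of \cite[Lemma 3.4(1)]{MQY}.

\begin{lemma}\label{lem:start}
In case \textup{(i)}, $\B_2$ holds. If Theorem~\ref{thm:tiny} is true and $n$ is large, then $\B_1$ holds in cases \textup{(ii)} and \textup{(iii)}, and $\B_2$ holds in case \textup{(iv)}.
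\end{lemma}
\begin{proof}
In case (i), suppose that $\zz$ and $y=(e,1)$ are full and that there are $2m-1$ other terms. Extend $e$ to a basis $(f,e)$. For each other term $(g,w)$, write $g=\alpha f+\beta e$ and $b_g=\gcd(m,n/w)$. Choose $1\le t_g\le n/b_g$ with $t_g\equiv\beta\pmod{n/b_g}$. Then $w\mid t_g$ and $g-t_ge\in G[b_g]$. Apply Lemma~\ref{lem:known}(iii) in $G[m]$ to these elements and $m-1$ copies of $-ke$. We obtain $l\ge0$ and a nonempty sequence $T$ of other terms with
\[
\sum_Tg=be,\qquad \wt(T)\le b:=lk+\sum_Tt_g\le lk+\sum_T\frac n{b_g}\le n.
\]
Then $Ty^{n-b}\zz^{b-\wt(T)}$ is a solution in $S$, a contradiction.

In cases (ii) and (iii), let $S=x^{n-1}R$. In case (ii) we use $|R|<\tn(G)$. In case (iii), the subgroup $H=G[n/2]\cong C_m\oplus C_{n/2}$ has index $2$, and a proper term $(g,w)$ has $g\in H$ exactly when $w$ is even. So $R_x$ lies in $H$, and $|R|<\tn(H)=2m+n/2-2$.

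In case (iv), suppose that $x=(\xi,1)$ and $y=(\xi',1)$ are full and that there are $3m/2-1$ other terms. Put $G_0=G[m]$, $X=k\xi$ and $Y=k\xi'$. The elements $X,Y,Y-X$ have order $m$, so they represent the nonzero classes of $G_0/2G_0$. Let $H=\langle Y\rangle+2G_0\cong C_{m/2}\oplus C_m$. To each other term $(g_0,w)$ we attach copies of $x$ and $y$, so that the resulting sum $(g,kd)$ satisfies
\begin{equation}\label{eq:attach}
d\mid m,\qquad g\in dG_0,\qquad g-dX\in H.
\end{equation}
If $g_0\in G_0$, start with $g=g_0$ and $d=w/k$. Otherwise $k=3$ and $3\nmid w$, and $w\xi,w\xi'$ represent the nonzero classes of $G/G_0\cong C_3$. Attaching $x^{2w}$ or $y^{2w}$ then gives $g\in G_0$ and $d=w$. The first two conditions now hold, and so does the third if $d$ is even. If $d$ is odd, then $(n/2)g=(n/2)g_0\ne0$, so $g\notin2G_0$. The third condition can thus fail only when $g\equiv Y\pmod{2G_0}$. In that event attach $y^{kd}$, which doubles $d$ and gives $g+dY\in2dG_0$.

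Add $m/2-1$ sequences $y^{2k}$, which satisfy \eqref{eq:attach} with $d=2$. We now have $2m-2=\tn(H)$ elements $g-dX$, and hence a tiny zero sum. It has $\sum d\le m$, and it involves one of the other terms because $2(Y-X)$ has order $m/2$. Copies of $x$ complete it to a solution. This solution uses each of $x,y$ fewer than $n$ times, so it lies in $S$, a contradiction.
\end{proof}

The next two lemmas develop the completion argument of \cite[Lemma 4.1]{GM}.

\begin{lemma}\label{lem:exchange}
Let $S$ be free, let $x$ be a unit, and let $T\mid S$ be nonempty and avoid $x$. Let $U$ be empty or a power of a full term $y\neq x$ not occurring in $T$. If $\sigma(TU)=bx$ with $b\le\mult_x(S)+1$, then $ST^{-1}x^b$ is free. Its length is at least $|S|$, with equality only if $U$ is empty and $T$ consists of units.
\end{lemma}
\begin{proof}
A solution in $ST^{-1}x^b$ must use $x$ more than $\mult_x(S)$ times, so we can replace $x^b$ in it by $TU$. The new solution contains $T$. Hence it uses $y$ fewer than $n$ times and lies in $S$, which is impossible. The last assertion follows from $b=\wt(TU)$.
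\end{proof}

We call this operation an \emph{exchange}. From now on, either $j=1$ and we are in case (i) or (iv), or $j=0$ and we are in case (ii), (iii) or (iv). If $j=1$, all sequences have a distinguished full term $y$, and $y=\zz$ in case (i). If $j=0$, conditions involving $y$ are void. A proper unit $x\ne y$ is \emph{heavy} in $S$ if its multiplicity is at least $n/2$, or can be raised to at least $n/2$ by exchanges in which $U$ is empty, $T$ avoids $y$, and $b$ is at most the current multiplicity of $x$.

\begin{lemma}\label{lem:heavy}
Assume $\B_{j+1}$, and let $x$ be heavy in a free sequence $S$. Then $|S|\le N$. If $|S|=N$, then $Sx^{-1}x'$ is not free for any proper term $x'\ne x$.
\end{lemma}
\begin{proof}
Suppose that $|S|\ge N$. After exchanges, $v=\mult_x(S)\ge n/2$. If $v<n-1$, then by $\B_{j+1}$ the sequence $Sx^{n-1-v}$ contains a solution $x^{n-b}TU$, where $U$ is a power of $y$ and $T$ avoids $x$ and $y$. Here $1\le b\le n-1-v\le v$ and $\sigma(TU)=bx$. If $T$ were empty, $x^by^{n-b}$ would be a solution in $S$. So we can make another exchange. Eventually $x$ is full, and $\B_{j+1}$ gives $|S|\le N$.

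If the original length was $N$, all these exchanges preserve length, so they have $U$ empty. They also have $b\le v$. If $Sx^{-1}x'$ is free, they can therefore be applied to it as well. This produces a free sequence of length $N$ with exactly $n-2$ copies of $x$. By $\B_{j+1}$, one more copy creates a solution. This solution has the form $x^{n-1}a$ with $a\ne x$, which is absurd.
\end{proof}

We now show that a long sequence with four distinct terms has a heavy term.

\begin{lemma}\label{lem:cycfour}
Let $k=2h$. Let $W$ be a sequence of length $3h-2$ over $C_k$ with $|\supp(W)|\le4$ and no zero-sum subsequence of cross number $1$. Then some generator occurs in $W$ at least $h$ times.
\end{lemma}
\begin{proof}
Regard $W$ as a free sequence of proper terms over $C_k$, and suppose the assertion false. Then all multiplicities are at most $h-1$, so $h\ge2$ and $|\supp(W)|=4$. Let the support contain $r$ generators, of total multiplicity $u$. We claim that $u\ge2h-2$ or some generator occurs $h-1$ times.

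For a prime $p\mid k$, let $X_p$ count the terms in $pC_k$, and let $s_p=|\supp(W)\setminus pC_k|$. For $g\notin pC_k$, replacing $g^p$ by $pg$ preserves sums and cross numbers. Hence
\begin{equation}\label{eq:compress}
X_p+\frac{3h-2-X_p-(p-1)s_p}{p}\le\T(C_{k/p})-1.
\end{equation}
For odd $p$, \eqref{eq:cyclic} turns this into $X_p\le s_p-2$. If $X_p>0$, then $X_p=1$ and the other three elements occur $h-1$ times each. They have order $h$ or $2h$, and one is a generator because $3h-3\ge\T(C_h)$. If $X_p=0$ for all odd $p$, then $s_2=r$ and $X_2=3h-2-u$, and \eqref{eq:compress} gives $u\ge2h-r$. This settles $r\le2$. For $r\ge3$ we have $u\ge(3h-2)-(h-1)$. The claim follows.

Let $x$ be a most frequent generator and $v$ its multiplicity. While $v<h-1$, at least $h$ other terms are units, and their differences from $x$ lie in $2C_k$. Lemma~\ref{lem:short} then provides an exchange with $b\le v$. We may thus assume that $h-1\le v\le k-2$, while all other multiplicities remain below $h$.

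By \eqref{eq:cyclic}, $Wx$ contains a solution $x^{v+1}T$. So $\sigma(T)=bx$ with $1\le b=k-1-v\le h\le v+1$. Write $W=x^vTR$. By Lemma~\ref{lem:exchange}, $x^{k-1}R$ is free and $|R|\ge h-1$. As in Lemma~\ref{lem:start}, $(TR)_x$ lies in $2C_k$. Lemma~\ref{lem:cyc} shows that $R_x=e^{h-1}$ for a generator $e$ of $2C_k$. Consequently $T$ consists of units, and the terms of $R$ have weight at most $2$.

Let $V\mid TR$ with $\sigma(V_x)=0$. We cannot have $b<\wt(V)\le k$, since copies of $x$ would complete $V$. If $V_x$ is a minimal zero-sum sequence, then $\wt(V)\le2h=k$, and hence $\wt(V)\le b$. Adding minimal parts one at a time and using $2b\le k$, we get $\wt(V)\le b$ in general.

Finally take $a\mid T$, and write $a_x=se$ with $1\le s<h$. Replacing $a$ in $T$ by any $s$ terms of $R$ gives such a $V$. Therefore $s=1$ and $R$ consists of units. Then $aR=a^h$, a contradiction.
\end{proof}

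\begin{lemma}\label{lem:four}
Let $m$ be large, and let $S$ be free with $|\supp(S)|\le4$ and $|S|\ge N$. Then one of the following holds:
\begin{enumerate}
\item[(a)] some unit $a\ne y$ occurs at least $n/2$ times;
\item[(b)] $S$ contains at least $k/2$ disjoint subsequences of the form $a^m$, with units $a\ne y$, all having the same sum.
\end{enumerate}
Every term $a$ appearing in \textup{(a)} or \textup{(b)} is heavy.
\end{lemma}
\begin{proof}
The last assertion follows by exchanging the subsequences in (b). If $j=0$ in case (ii) or (iv), or if $j=k=1$, then (a) holds by the pigeonhole principle.

For a term $a$ of weight $w$, put $b_a=\gcd(m,n/w)$. Multiplication by $b_a$ maps $G[n/w]$ into $mG\cong C_k$, and the images have order dividing $n/(b_aw)$. Let $\ell_a=\lfloor\mult_a(S)/b_a\rfloor$, so that
\begin{equation}\label{eq:bundle}
\mult_a(S)\le(\ell_a+1)b_a-1.
\end{equation}

Let $j=1$ and $k\ge2$. The sequence $\prod_{a\ne y}(b_aa_y)^{\ell_a}$ over $mG$ is tiny-free, so $\sum_{a\ne y}\ell_a\le k-1$. At least $n+3m/2-3$ terms differ from $y$. By \eqref{eq:bundle}, this forces $\sum_{a\ne y}\ell_a=k-1$, and $b_a=m$ whenever $\ell_a>0$. By Lemma~\ref{lem:cyc}, the corresponding elements $ma_y$ are equal and have order $k$. So these terms $a$ are units, and (b) holds.

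In case (iii), form the sequence with $\ell_a$ copies of $b_ag$ for each $a=(g,w)$ in $\supp(S)$. Since $\ord(b_ag)=\ord(g)/b_a$, it has no zero-sum subsequence of cross number $1$. So its length is at most $3k/2-2$. By \eqref{eq:bundle} and $|S|\ge N$, equality holds and every $b_a$ equals $m$. Lemma~\ref{lem:cycfour} now gives (b).
\end{proof}

\section{Four linear inequalities}

Here $G$ and $S$ run through an infinite family with $n\to\infty$. Each $S$ is free, its terms are proper or equal to $\zz$, and $|S|/n$ has a finite positive limit. Fix a nonprincipal ultrafilter on the index set. Limits and the symbols $O$, $o$ refer to it, and assertions are meant to hold on a set in the ultrafilter. Thus bounded real quantities converge and bounded integer quantities are constant. The \emph{density} of a collection of terms is the limit of their number in $S$, counted with multiplicity, divided by $n$.

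The method descends from the expansion argument of Alon and Dubiner \cite{AD} and from Zakharov's use of thin directions, faces and Helly numbers \cite{Za}. Related arguments of Han and Zhang for composite moduli are used in \cite{Qi}.

\begin{lemma}\label{lem:weights}
After the deletion of $o(n)$ terms, $S$ has weight at most $4n+o(n)$.
\end{lemma}
\begin{proof}
Let $L=\lfloor\frac12\log n\rfloor$ and $Q=\gcd(n,\operatorname{lcm}(1,\dots,L))\le n^{1/2+o(1)}$. If a weight does not divide $Q$, then for some prime $p\mid n$ it is divisible by the least power $q$ of $p$ exceeding $L$. Such terms lie in $G[n/q]$, so by Lemma~\ref{lem:known}(ii) there are at most $6n/L$ for each $p$. Since $n$ has $o(\log n)$ prime divisors, we may delete them all.

For $d\mid Q$, the group $G[n/d]/G[n/Q]$ embeds in $C_{Q/d}^2$. By Lemma~\ref{lem:known}(i), all but at most $4Q/d$ terms of weight $d$ can be arranged in blocks of weight $Q$ with sum in $G[n/Q]$. By the same lemma there are at most $4n/Q$ blocks altogether. The total weight is at most $4n+4Q\tau(n)$, where $\tau(n)=n^{o(1)}$ counts the divisors of $n$.
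\end{proof}

View the terms in $G\oplus\Z/n\Z$, and let $A$ be the subgroup they generate. For a character $\chi:G\oplus\Z/n\Z\to\R/\Z$, which may vary with the family, let $[\chi](a)$ be the integer in $(-n/2,n/2]$ representing $n\chi(a)$, and put $\|\chi(a)\|=|[\chi](a)|/n$. Call $\chi$ \emph{null} if it vanishes on all but $o(n)$ terms, and \emph{thin} if
\[
\sum_{t=1}^\infty\dens\{a:|[\chi](a)|\ge t\}<\infty.
\]
The thin characters modulo the null ones form a torsion-free group $\Lambda$. By Lemma~\ref{lem:weights}, $\chi_0=\wt/n$ is thin.

Let $\chi_0,\dots,\chi_\rho$ be independent in $\Lambda$, and put $\Phi=([\chi_0],\dots,[\chi_\rho])$. The values taken by $\Phi$ with positive density span $\R^{\rho+1}$, since otherwise a nontrivial integer combination of the $\chi_i$ would be null. So the image of $A$ in $(\Z/n\Z)^{\rho+1}$ has bounded index, and the common kernel $K\le A$ of the $\chi_i$ satisfies
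\begin{equation}\label{eq:kernel}
1\le|K|=O(|A|/n^{\rho+1}).
\end{equation}
As $|A|\le mn^2$, we get $\rho\le2$. For maximal $\rho$, evaluation at $\rho+1$ independent values of positive density embeds $\Lambda$ in $\Z^{\rho+1}$. Moreover $\wt(a)$ divides $[\chi](a)$ for every $\chi$, so $\chi_0$ is primitive. We may therefore choose $\chi_0,\dots,\chi_\rho$ to be a basis of $\Lambda$, and write
\[
\Phi(a)=\wt(a)\,(1,\pi(a)).
\]
We call $\pi(a)\in\Z^\rho$ the \emph{position} of $a$. The \emph{barycenter} $n^{-1}\sum_{a\mid T}\wt(a)\pi(a)$ of any solution $T$ belongs to $\Z^\rho$. Define a measure on $\Z^\rho$ and a convex set by
\[
\mu(u)=\sum_{w\ge1}w\dens\{a:\wt(a)=w,\ \pi(a)=u\},\qquad
Z=\Big\{\int(1,u)\,d\mu':0\le\mu'\le\mu\Big\}.
\]
The measure $\mu$ has finite mass and finite first moment, and its support affinely spans $\R^\rho$.

\begin{lemma}\label{lem:interior}
No point $(1,z)$ with $z\in\Z^\rho$ is interior to $Z$.
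\end{lemma}
\begin{proof}
We first delete $o(n)$ terms, always letting $A$ be the group generated by the remaining ones. Deleting the terms on which $|\Phi|$ exceeds a slowly growing bound, we obtain
\begin{equation}\label{eq:L1}
\frac1n\sum_{a\mid S}|\Phi(a)|\to\int|(1,u)|\,d\mu.
\end{equation}
Among all further deletions of $o(n)$ terms, choose one which brings $\lim\log|A|/\log n$ within $1/100$ of its infimum. Then, while some proper subgroup of $A$ misses fewer than $n^{9/10}$ terms, delete those terms. This happens $O(\log n)$ times. Now every proper subgroup misses at least $n^{9/10}$ terms. By our choice, there is also a constant $\varepsilon_0>0$ such that every subgroup of index greater than $n^{1/10}$ misses at least $\varepsilon_0n$ terms.

Consider the subgroups of $A$, the level sets of $\Phi$, and the sets $\{a:\|\chi(a)\|\ge t\}$. There are $n^{O(1)}$ such sets. For a constant $\delta>0$, call $R\mid S$ a \emph{$\delta$-sample} if, in each of them, $R$ has $\delta$ times as many terms as $S$, up to $O(n^{2/3})$. By Hoeffding's inequality, a random partition splits $S$, or any sample, into finitely many samples in prescribed proportions.

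\smallskip
\emph{Claim 1. If a character $\chi$ of $A$ is not a fixed integer combination of the $\chi_i$, then $\sum_{a\mid R}\|\chi(a)\|\to\infty$ for every sample $R$.}

If $\chi$ is not thin, this follows from the definitions. Otherwise $\chi=\chi'+\chi''$, where $\chi'$ is such a combination and $\chi''$ is null but nonzero on $A$. The kernel of $\chi''$ has index at most $n^{1/10}$ and misses at least $n^{9/10}$ terms. So $\sum_R\|\chi''(a)\|\to\infty$, while $\sum_R\|\chi'(a)\|=O(1)$ by \eqref{eq:L1}.

\smallskip
\emph{Claim 2. For every sample $R$, the ratio $|\Sigma(R)|/|A|$ is bounded away from $0$.}

Let $H\le A$ be generated by $D$, and let $B$ occupy a proportion $0<\beta\le1/2$ of a coset of $H$. Choose generators $d_1,\dots,d_s\in D$, with $d_i$ enlarging the subgroup generated by its predecessors by an index $n_i\in[2,n]$. Since $\prod n_i\le n^3$, we have $s\le3\log_2n$, and at most three $n_i$ exceed $n^{3/4}$. Put $r_i=\lceil(2\beta)^{1/3}n_i\rceil$ for these, and $r_i=n_i$ for the others. The sums $\sum t_id_i$ with $0\le t_i<r_i$ are distinct and number at least $2|B|$. By averaging, one of them, say $g$, has $|(B+g)\setminus B|\ge|B|/2$. The left side is subadditive in $g$, so some $d\in D$ satisfies
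\[
|(B+d)\setminus B|\ge\frac{|B|}{6(2\beta)^{1/3}n+6n^{3/4}\log_2n}.
\]

Split $R$ into samples $R'$ and $R''$, and select terms of $R'$ one at a time. Let $H$ be generated by the unselected terms of $R'$, and let $\beta$ be the largest proportion of a coset of $H$ covered by subsums of the selected terms (compare \cite[Lemma 4.4]{MQY}). Shrinking $H$ cannot decrease $\beta$. Summing over the doublings of $\beta$, we see that a constant $\beta_0\le1/2$ is reached after $O(\beta_0^{1/3}n)+o(n)$ selections. If $\beta_0$ is small enough, the choice of $\varepsilon_0$ shows that the final $H$ has index at most $n^{1/10}$. The sequence $R''$ still generates $A$ after any $n^{1/10}$ terms are removed. So we can gain one coset at a time, until its subsums cover $A/H$. Therefore $|\Sigma(R)|\ge\beta_0|A|$.

\smallskip
Now suppose that $(1,z)$ is interior to $Z$. Take disjoint $\delta$-samples $R_1,\dots,R_4$, with product $R$. For suitable small $\varepsilon<1/2$ and $\delta$, we have $\sum_R|\Phi(a)|<\varepsilon n$ by \eqref{eq:L1}, and $(1-4\delta)Z$ contains the closed ball of radius $\varepsilon$ about $(1,z)$.

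We use Bogolyubov's Fourier argument. For $i\le3$, let $X_i$ be uniform on $\Sigma(R_i)$, with characteristic function $\varphi_i$. By Claim~2 and Parseval's identity, $\sum_\chi|\varphi_i(\chi)|^2\le C$ for a constant $C$. So the set $\Gamma=\{\chi:|\varphi_3(\chi)|\ge1/(10C)\}$ has bounded size, and $\sum_{\chi\notin\Gamma}|\varphi_1\varphi_2\varphi_3|\le1/10$.

To each $\chi\in\Gamma$ covered by Claim~1, assign its own sample inside $R_4$, these samples being disjoint. That sample contains unboundedly many disjoint blocks whose sums $g$ satisfy $\|\chi(g)\|\ge1/4$: take single terms, or collect terms with small values of one sign. Keeping each block with probability $1/2$ gives a random subsum $Y_\chi$ whose characteristic function at $\chi$ tends to $0$.

Take all these variables independent, and put
\[
F(g)=|A|\Pr\Big(X_1+X_2+X_3+\sum Y_\chi=g\Big)\qquad(g\in A).
\]
By Fourier inversion, $F$ is uniformly within $1/10+o(1)$ of a trigonometric polynomial in $\chi_0,\dots,\chi_\rho$ with bounded degree and coefficients. Choose $g_0$ with $F(g_0)\ge1$. Then $F(g)>0$ whenever $\chi_i(g-g_0)\to0$ for all $i$.

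Let $T_0\mid R$ have sum $g_0$ in $A$. Every point of $(1-4\delta)Z$ is a limit of sums $n^{-1}\sum_{a\mid T}\Phi(a)$ with $T\mid SR^{-1}$. So we can choose such a $T$ with $n^{-1}\sum_{a\mid TT_0}\Phi(a)\to(1,z)$. Then $F(-\sigma(T))>0$, and some $T'\mid R$ makes $TT'$ zero-sum in $A$. The weight of $TT'$ is a multiple of $n$ strictly between $0$ and $2n$. Thus $TT'$ is a solution in $S$, a contradiction.
\end{proof}

Let $P$ be the convex hull of the support of $\mu$. A \emph{barrier} is a convex function $h\ge0$ on $P$ with $\int h\,d\mu\le1$. It \emph{covers} $z$ if $h(z)\ge1$.

Every lattice point $z$ interior to $P$ is covered by a barrier. Indeed, separating $(1,z)$ from $Z$ gives a nonzero affine function $\psi$ with $\int\psi^+d\mu\le\psi(z)$, where $\psi^+=\max(\psi,0)$. If $\psi(z)=0$, then $\psi\le0$ on $P$, which is impossible as $z$ is interior. So we may take $h=\psi^+/\psi(z)$. For $\rho=0$ this says that $\mu$ has mass at most $1$.

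All of this applies to any subsequence of positive density, with its own thin characters. The terms with a given position generate a group of order at most $n|K|$. By \eqref{eq:kernel}, they have $\rho=0$ if this order is $o(n^2)$. Hence
\begin{equation}\label{eq:point}
|K|=o(n)\quad\Longrightarrow\quad\mu(u)\le1\text{ for all }u.
\end{equation}

\begin{lemma}\label{lem:cells}
There are countably many disjoint subsets $c$ of $\supp(S)$, called cells, whose densities $\nu_c$ are positive and add up to $\lim|S|/n$, and constants $H_1(c),\dots,H_4(c)\ge0$, such that:
\begin{enumerate}
\item[(a)] $\sum_cH_i(c)\nu_c\le1$ for every $i$;
\item[(b)] if a solution consists of $t_c$ terms from each cell $c$, with arbitrary repetitions, then $\sum_cH_i(c)t_c\ge n$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the classes of positive density of terms with given weight and position. A barrier $h$ defines $H(c)=\wt(a)h(\pi(a))$ for $a\in c$. This satisfies (a). By Jensen's inequality, it gives (b) for all solutions whose barycenter is covered by $h$. A small multiple of $1+|u|$ is a barrier which covers all but finitely many lattice points. So only finitely many barriers are needed below.

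If $\rho=0$, one barrier suffices. Let $\rho=1$ and $|K|=o(n)$. By \eqref{eq:point}, the indicator function of an endpoint of $P$ is a barrier. So all lattice points of $P$ are covered. The sets $\{h<1\}$ are intervals, and hence two barriers cover them all. In particular, two functions $H_i$ suffice whenever $|A|=O(n^2)$.

Let $\rho=1$ in general. We use the interval $P\setminus\{z\}$ for each endpoint $z$, and again select two intervals with no common lattice point. A solution whose barycenter is an endpoint has all its terms in that position. The terms in that position generate a group of order $O(n^2)$. So, after refining their cells, two functions deal with all such solutions; extend them by zero. We use at most four functions in all.

Let $\rho=2$, so that $|K|=O(1)$. By \eqref{eq:point}, the extreme points of $P$ are covered by their indicator functions. Let $E$ be an edge of $P$. The terms on $E$ generate a group of order $O(n^2)$, and $\pi$ is not constant on them. So they have their own positions $\pi_E\in\Z$, and $\pi=\alpha_E\circ\pi_E$ on all but $o(n)$ of them, for an injective affine map $\alpha_E:\Z\to\Z^2$. Remove the exceptions from the cells. This preserves densities, since a point lies on at most two edges. Each point of $\alpha_E(\Z)$ in the relative interior of $E$ is covered by a barrier on $E$. Its extension by zero is convex on $P$, because $E$ is a face.

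Let $X$ consist of these points for all edges, the extreme points, and the interior lattice points of $P$. Every solution in (b) has its barycenter in $X$, and every point of $X$ is covered. Lemma~\ref{lem:helly}, applied to the sets $\{h<1\}$, shows that four barriers cover $X$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}

For the cases and values of $j$ fixed in Section~3, we show that if $\B_{j+1}$ holds for all large $n$, then so does $\B_j$. With Lemma~\ref{lem:start}, this first proves case (i), hence Theorem~\ref{thm:tiny}, and then the other three cases.

Suppose that $\B_j$ fails for a family with $n\to\infty$. Passing to subsequences, we may assume that $|S|=N+1$, with $y$ still full if $j=1$. By Lemma~\ref{lem:heavy}, it suffices to find a heavy term in $S$.

\medskip
\noindent{\bf Case 1: $k$ is bounded.}
Then $k$ is constant, $m\to\infty$, and $N=\theta n-4$ for a constant $\theta$. Take the cells of Lemma~\ref{lem:cells}, so that $\sum\nu_c=\theta$. Every cell has $\max_iH_i(c)\ge1$, since $a^{n/\wt(a)}$ is a solution. If $j=1$, let $c_0$ be the cell of $y$. As $\nu_{c_0}\ge1$, we have $\nu_{c_0}=1$, and some $H_i$ equals $1$ on $c_0$ and vanishes on all other cells.

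Call a nonnegative vector $(\lambda_c)$ \emph{basic} if it has at most four nonzero entries, $\lambda_{c_0}=1$ when $j=1$, and
\[
\sum_c\lambda_c\ge\theta,\qquad\sum_cH_i(c)\lambda_c\le1\quad(1\le i\le4).
\]
Basic vectors exist. Indeed, $(\nu_c)$ satisfies all the linear conditions. In finite dimension a countable convex combination of points is also a finite one, so a finitely supported vector satisfies them too. Now maximize $\sum\lambda_c$ on that finite set of cells and take an optimal vertex. When $j=1$, only three constraints involve the entries other than $\lambda_{c_0}$.

\smallskip
\emph{Claim. A basic vector has $\sum\lambda_c=\theta$ and exactly four nonzero entries. These can be numbered $\lambda_l=\lambda_{c_l}$, $1\le l\le 4$, so that}
\begin{equation}\label{eq:diag}
H_l(c_l)=1/\lambda_l,\qquad H_i(c_l)=0\quad(i\ne l).
\end{equation}

Let $c_1,\dots,c_s$ be its support. Choose $a_l\in c_l$, taking $y$ in $c_0$, and put
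\[
S^*=\prod_{l=1}^sa_l^{\lceil\lambda_ln\rceil-1}.
\]
By Lemma~\ref{lem:cells}(b), $S^*$ is free, and $|S^*|\ge\theta n-s\ge N$. By Lemmas~\ref{lem:heavy} and~\ref{lem:four}, a free sequence on these terms, with $y$ full, has length at most $N$. Hence $s=4$, $\sum\lambda_l=\theta$, every $\lambda_ln$ is an integer, and no $S^*a_l$ is free. So for each $l$ there is an $i$ with
\[
n\le\sum_{r=1}^4H_i(c_r)(\lambda_rn-1)+H_i(c_l)\le n-\sum_{r\ne l}H_i(c_r).
\]
This proves the claim.

\smallskip
Fix a basic vector and its sequence $S^*$. For a cell $c$ outside its support, put $t=1/\max_iH_i(c)$. Give $c$ the entry $t$, and replace each $\lambda_l$ by $\lambda_l(1-tH_l(c))$. The new vector satisfies the four constraints, keeps the entry at $c_0$, and has at most four nonzero entries. Their sum is
\[
\theta+t\Big(1-\sum_l\lambda_lH_l(c)\Big).
\]
By the claim, $\sum_l\lambda_lH_l(c)\ge1$, and equality implies that exactly one $H_l(c)$ is positive. By \eqref{eq:diag}, this is also true for the cells in the support. On the other hand,
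\[
\theta=\sum_c\nu_c\le\sum_l\lambda_l\sum_cH_l(c)\nu_c\le\sum_l\lambda_l=\theta.
\]
So equality holds throughout. Thus $\sum_cH_l(c)\nu_c=1$ for each $l$, and a cell with $H_l(c)>0$ has the same four values $H_i$ as $c_l$.

Suppose that $a_l$ is heavy in $S^*$, and let $x'$ belong to a cell with $H_l(c)>0$. Then $S^*a_l^{-1}x'$ is free by Lemma~\ref{lem:cells}(b). Since $|S^*|=N$, Lemma~\ref{lem:heavy} gives $x'=a_l$. Hence $c_l=\{a_l\}$ is the only cell on which $H_l$ is positive. It follows that $\nu_{c_l}=\lambda_l$, that is,
\[
\mult_{a_l}(S)=\lambda_ln+o(n).
\]
For a constant $\gamma$, the inequality $\mult_{a_l}(S^*)=\lambda_ln-1\ge\gamma n$ implies $\lambda_l>\gamma$, and therefore $\mult_{a_l}(S)\ge\gamma n$. Since $m/n$ is constant, the subsequences of $S^*$ provided by Lemma~\ref{lem:four}(a) or (b) also occur in $S$. So $S$ has a heavy term.

\medskip
\noindent{\bf Case 2: $k\to\infty$.}
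We are in case (i), (ii) or (iii). The mass of $\mu$ is at least $\lim|S|/n\ge3/2$, so $\rho\ne0$. By \eqref{eq:kernel}, $\rho=1$ and $|K|=O(m)=o(n)$. Thus $\mu(u)\le1$ for all $u$. The means of the submeasures of $\mu$ of mass $1$ form an interval. By Lemma~\ref{lem:interior} it has no integer in its interior, so after translating the positions it lies between $0$ and $1$. We claim that
\begin{equation}\label{eq:line}
\int u^+d\mu\le1,\qquad\int(1-u)^+d\mu\le1.
\end{equation}

By symmetry it suffices to prove the first inequality. We have $\mu\{u\ge1\}\le1$, since otherwise some mean exceeds $1$. If $\mu\{u\ge0\}\ge1$, then $\int u^+d\mu$ is itself one of the means, as required. Otherwise $\mu\{u\le-1\}>1/2$. Since no mean is negative, $\mu\{u\le1\}<1$, and so $\mu\{u\ge2\}>1/2$. Choose $\mu_-+\mu_0+\mu_+\le\mu$, each part of mass $1/2$, with $\mu_-$ on $u\le-1$ and $\mu_+$ on $u\ge2$. The means of $\mu_0+\mu_-$ and $\mu_0+\mu_+$ differ by at least $3/2$, a contradiction. This proves \eqref{eq:line}.

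In cases (i) and (ii), $S$ has density $2$. Since $u^++(1-u)^+\ge1$, with equality only for $u\in\{0,1\}$, \eqref{eq:line} shows that each of the positions $0$ and $1$ carries $n+o(n)$ units.

In case (iii), $S$ has density $3/2$. If $(g,w)$ is proper and $w$ is odd, then $(n/2w)g$ is the unique nonzero element of $(n/2)G$. So any two terms $a,a'$ of odd weights $w,w'$ give a solution $a^{n/2w}a'^{\,n/2w'}$. Its barycenter is an integer, and hence $\pi(a)\equiv\pi(a')\pmod2$. Replacing $u$ by $1-u$ if necessary, we may assume that all these positions are even. Every term of weight $w$ and position $u$ then satisfies
\[
1\le w\big((1-u)^++u^+/2\big).
\]
For $u\le0$, equality requires $u=0$ and $w=1$. Summing and comparing with \eqref{eq:line}, we find that the position $0$ carries $n+o(n)$ units.

In all three cases we have $n+o(n)$ units, different from $\zz$, in one coset of $K$. Let $x$ be the most frequent of them. As in \cite[Lemma 3.5]{MQY}, while at least $|K|$ of these units differ from $x$, Lemma~\ref{lem:short} provides an exchange with $b$ at most the multiplicity of $x$. This multiplicity therefore rises to $n-o(n)$, and $x$ is heavy. The proof is complete.\hfill$\Box$

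\end{document}
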